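\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Facts}[Thm]{Facts}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem*{uRem}{Remark}
\newtheorem*{uNotes}{Notes}

\newcommand{\on}{\mathord{\restriction}}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bS}{\mathbb S}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{Amalgamation without sweetness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in an iteration of arbitrary Suslin ccc forcings one can
amalgamate over the generic reals, transfinitely often, without losing the ccc.
It follows that no inaccessible is needed for a model of ZF+DC in which
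\emph{every} Suslin ccc ideal extends to an invariant ideal, closed under
wellordered unions, modulo which all sets of reals are Borel. For some Suslin
ccc ideals an inaccessible becomes necessary if the extension has to be the
$\aleph_1$-closure.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Amalgamation and non-wellfounded iterations}
A ccc forcing can be made homogeneous by amalgamating copies of it over common
subalgebras. In general this collapses $\omega_1$, and Shelah~\cite{Sh84}
introduced sweetness to prevent the collapse. Kellner and Shelah~\cite{KS}
proposed an alternative: iterate along a linear order with many automorphisms.
Such an order is not wellfounded, which again restricts the iterands. By an
observation of Hjorth (see~\cite{Br}) they cannot all add dominating reals, if
each of them is to be generic over its entire past. Iterations along
templates~\cite{Sh04,Br} relax this requirement. Their theory assumes that the
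Suslin iterands are correctness-preserving, see~\cite{Me}.

We give a construction that works for all Suslin ccc forcings. It has two kinds
of steps. The first adds a generic real. The second takes a generic real that is
already present and inserts a whole new iteration \emph{below} it, by free
amalgamation. The inserted iteration may itself use both kinds of steps.
Theorem~\ref{thm:ccc} says that the result is always ccc. The proof uses no
combinatorial property of the iterands: we attach an ordinal weight to each
construction and reduce the last insertion to a simpler construction.

\subsection*{Measurability}
Starting from an inaccessible, Solovay~\cite{So} obtained a model of ZF+DC in
which all sets of reals are Lebesgue measurable, and his argument applies to
every Suslin ccc ideal. The inaccessible is needed for measure but not for
category~\cite{Sh84}. Another theorem of Solovay (see~\cite{Sa}) needs no
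inaccessible: ZF+DC is consistent with a translation invariant extension of
Lebesgue measure to all sets. That proof depends on the homogeneity of measure
algebras.

How much measurability is available without an inaccessible for other definable
ideals? This is the subject of~\cite{RS,KS,HS,GHS}. Kellner and
Shelah~\cite{KS} made all definable sets measurable modulo the
$\aleph_1$-closure of a specially designed non-ccc ideal (``weak
measurability''), and suggested doing the same for a ccc ideal. Horowitz and
Shelah~\cite{HS} did so for certain ccc creature forcings, in a model where
countable choice fails. Recently Shelah~\cite{Sh26} developed homogeneous
iterations in order to get the ccc and $\mathrm{DC}_{\omega_1}$ together. We take
from these papers the idea of measuring a set by a family of generic reals that
the model cannot tell apart.

Our application, Theorem~\ref{thm:main}, treats the whole class at once. For
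every $\kappa$ we get, from ZFC alone, a model of ZF+$\mathrm{DC}_\kappa$ in
which every Suslin ccc ideal $I$ has an extension $J$ such that
\begin{itemize}
\item $J$ and $I$ contain the same Borel sets,
\item every set of reals is Borel modulo $J$,
\item $J$ is closed under wellordered unions, and
\item every Borel bijection preserving $I$ preserves $J$.
\end{itemize}
So Solovay's extension theorem holds simultaneously for measure, category,
Hechler forcing, amoeba forcing, all Maharam submeasures and all other Suslin
ccc ideals, with arbitrary real parameters from the final model.

The ideal $J$ need not be generated by Borel sets, and in this generality it
cannot be replaced by the $\aleph_1$-closure of $I$: Theorem~\ref{thm:sour} shows
that every Suslin ccc forcing is a factor of one for which weak measurability
already requires an inaccessible. We do not settle whether $J=I$ is possible,
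without an inaccessible, for an atomless algebra other than the Cohen algebra.

\subsection*{Annotated contents}
\begin{description}
\item[Section~\ref{sec:suslin}] We recall Suslin ccc ideals and free amalgams,
and prove a separation lemma for Borel sets from mutually generic extensions.
\item[Section~\ref{sec:iter}] We define iterations with insertions and prove
that they are ccc.
\item[Section~\ref{sec:total}] We define total extensions of an ideal and state
the application. (Only Definition~\ref{def:code} is needed here.)
\item[Section~\ref{sec:generic}] We choose an iteration generically and show that
the associated symmetric model has total extensions of all Suslin ccc ideals.
\item[Section~\ref{sec:weak}] We show that weak measurability can require an
inaccessible. (This does not use Sections~\ref{sec:iter}
and~\ref{sec:generic}.)
\end{description}

\section{Suslin ccc ideals}\label{sec:suslin}

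Unless stated otherwise we work in ZFC. Stronger conditions are smaller.
``Algebra'' and ``subalgebra'' mean complete Boolean algebra and complete
subalgebra.

\subsection{Basics}
A forcing $Q\subseteq\omega^\omega$ is Suslin if the set of conditions, the order
and the incompatibility relation are analytic.

\begin{Def}\label{def:code}
\begin{itemize}
\item A \emph{code} is a real $e$ describing a Suslin ccc forcing $Q$ and a
$Q$-name $\dot\eta$ for an element of $2^\omega$. The name is given by a sequence
of countable maximal antichains.
\item $I_e$ consists of the subsets of those Borel sets $Y\subseteq2^\omega$ for
which $\Vdash_Q\dot\eta\notin Y$. We call $I_e$ a \emph{Suslin ccc ideal}, its
elements \emph{null}, and the other sets \emph{positive}.
\item $\bQ_e$ is the algebra of Borel sets modulo $I_e$. It is ccc, and it is
generated by its canonical generic real, which we call $\eta$.
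\item An \emph{automorphism} of $I_e$ is a Borel bijection $g$ of $2^\omega$ such
that $Y\in I_e$ iff $g[Y]\in I_e$.
\end{itemize}
\end{Def}

Codes and Borel sets are reinterpreted in every model under consideration. The
first two of the following facts belong to the theory of Judah and
Shelah~\cite{JS}, see also~\cite[Section~3.6]{BJ}.

\begin{Facts}\label{facts:abs}
Let $e$ be a code.
\begin{enumerate}
\item $e$ is a code in every forcing extension.
\item Let $M$ be a transitive model of a large enough fragment of ZFC in which
$e$ is a code. Then a Borel set coded in $M$ is null iff it is null in $M$.
\item ``$g$ is an automorphism of $I_e$'' is absolute between $V$ and its forcing
extensions.
\end{enumerate}
\end{Facts}

The reason for (2) is that the maximal antichains of $M$ remain maximal. By (2),
``the Borel set $Y$ is null'' has a $\Sigma^1_2$ and a $\Pi^1_2$ form (it holds in
some, or in every, suitable countable model). So the statement in (3) is
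$\Pi^1_2$, and Shoenfield's theorem applies.

Suppose that $e$ is an $\bA$-name for a code. The elements of the two-step
iteration $\bA*\bQ_e$ are the Boolean values of the statements $\eta\in\dot Y$,
where $\dot Y$ is an $\bA$-name for a Borel set. If $e$ is a name in a subalgebra
$\bA_0$, then by~\ref{facts:abs}(2) the subalgebra of $\bA*\bQ_e$ generated by
$\bA_0$ and $\eta$ is $\bA_0*\bQ_e$.

\subsection{Independence and free amalgams}

\begin{Def}
Let $\bA_0$ be a common subalgebra of $\bA_1$ and $\bA_2$.
\begin{itemize}
\item $a_1\in\bA_1$ and $a_2\in\bA_2$ are \emph{separated} if there is a
$c\in\bA_0$ with $a_1\le c$ and $a_2\wedge c=0$.
\item If $\bA_1$ and $\bA_2$ are subalgebras of one algebra, they are
\emph{independent} over $\bA_0$ if any two disjoint elements $a_1\in\bA_1$ and
$a_2\in\bA_2$ are separated.
\item The \emph{free amalgam} of $\bA_1$ and $\bA_2$ over $\bA_0$ is the
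completion of the set of non-separated pairs $(a_1,a_2)$, ordered coordinatewise.
\end{itemize}
\end{Def}

Independence is called correctness in the theory of templates. To force with the
free amalgam is to add an $\bA_0$-generic $G_0$ and then to force with the product
$\bA_1/G_0\times\bA_2/G_0$. So $\bA_1$ and $\bA_2$ are subalgebras of the free
amalgam, independent over $\bA_0$.

\begin{Lem}\label{lem:indep}
\begin{enumerate}
\item If $\bA_1$ and $\bA_2$ are independent over $\bA_0$ inside some ccc
algebra, then their free amalgam over $\bA_0$ is ccc.
\item Suppose that $\bA_1$ and $\bA_2'$ are independent over $\bA_1'$, that
$\bA_2\subseteq\bA_2'$, and that $\bA_1'$ and $\bA_2$ are independent over
$\bA_0$. Then $\bA_1$ and $\bA_2$ are independent over $\bA_0$.
\item If $\bA_0\subseteq\bA$ and $e$ is an $\bA_0$-name for a code, then
$\bA_0*\bQ_e$ and $\bA$ are independent over $\bA_0$ inside $\bA*\bQ_e$.
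\end{enumerate}
\end{Lem}

\begin{proof}
(1) Send a non-separated pair $(a_1,a_2)$ to the nonzero element $a_1\wedge a_2$.
If the images of $(a_1,a_2)$ and $(a_1',a_2')$ meet, then
$(a_1\wedge a_1',a_2\wedge a_2')$ is not separated. So antichains are sent to
antichains.

(2) Given disjoint $a_1$ and $a_2$, separate them by some $c\in\bA_1'$, and then
separate $c$ from $a_2$ by an element of $\bA_0$.

(3) Let $\dot Y$ be an $\bA_0$-name. If $a\in\bA$ is disjoint from the value of
$\eta\in\dot Y$, then $a$ forces that $\dot Y$ is null. The value of ``$\dot Y$ is
positive'' lies in $\bA_0$ and separates the two elements.
\end{proof}

The second half of the next proof adapts the argument that pinned names on ccc
forcings are trivial, see~\cite[Chapter~2]{LZ}.

\begin{Lem}\label{lem:sep} (Separation)
Let $\bA$ be the free amalgam of the ccc algebras $\bA_1$ and $\bA_2$ over
$\bA_0$, and let $e$ be an $\bA_0$-name for a code. Then $\bA_1*\bQ_e$ and
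$\bA_2*\bQ_e$ are independent over $\bA_0*\bQ_e$ inside $\bA*\bQ_e$.
\end{Lem}

\begin{proof}
For $i=1,2$ let $\dot Y_i$ be an $\bA_i$-name for a Borel set, and suppose that
$\bA$ forces $\dot Y_1\cap\dot Y_2$ to be null. Pass to an $\bA_0$-generic
extension and call it $V$. The quotients $P_1$ and $P_2$ of $\bA_1$ and $\bA_2$
are ccc. It is enough to find a Borel set $Y$ in $V$ such that $P_1$ forces
$\dot Y_1\setminus Y$ to be null and $P_2$ forces $\dot Y_2\cap Y$ to be null.

Let $\lambda>|P_1|$ be regular and uncountable. Let $P$ be the finite support
product of $\lambda$ copies of $P_1$; it is $\lambda$-cc. It adds copies
$Y_1^\alpha$ ($\alpha<\lambda$) of $\dot Y_1$. Since $\bQ_e$ is ccc in the
extension, there is a $P$-name $\dot Z$ for a union of countably many
$Y_1^\alpha$ which contains every $Y_1^\alpha$ modulo a null set. By the
$\lambda$-cc there is a set $K\subseteq\lambda$ in $V$, of size less than
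$\lambda$, such that the copies indexed by $K$ are forced to have the same
supremum in $\bQ_e$ as all copies. By symmetry this is also true for the image of
$K$ under any permutation of $\lambda$. Hence it is true for every subset of
$\lambda$ of size $\lambda$ in $V$. So the following holds modulo null sets:
\begin{enumerate}
\item[(a)] $P\times P$ forces that the two evaluations of $\dot Z$ are equal.
\item[(b)] $P\times P_1$ forces $\dot Y_1\subseteq\dot Z$.
\item[(c)] $P\times P_2$ forces $\dot Y_2\cap\dot Z=\emptyset$.
\end{enumerate}
For (a), split $\lambda$ into two sets of size $\lambda$. For (b), split off one
point. For (c), use that $\dot Z$ is a countable union of copies of $\dot Y_1$.

Let $M$ be the transitive collapse of a countable elementary submodel of a large
$H(\chi)$ containing these objects; we suppress the collapsing map. Choose in $V$
a filter $k$ that is $P$-generic over $M$, and set $Y=\dot Z[k]$.

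Let $G_i$ be $P_i$-generic over $V$. As $P_i$ is ccc, $G_i$ induces an
$M$-generic filter $g$, and $\dot Y_i[g]=\dot Y_i[G_i]$. In $V[G_i]$ choose a
filter $k'$ which is $P$-generic over each of the countable models $M[k]$ and
$M[g]$. Apply~\ref{facts:abs}(2) to $M[k][k']$ and to $M[g][k']$. By (a),
$Y\mathbin{\triangle}\dot Z[k']$ is null. If $i=1$, then
$\dot Y_1[g]\setminus\dot Z[k']$ is null by (b). If $i=2$, then
$\dot Y_2[g]\cap\dot Z[k']$ is null by (c). So $Y$ is as required.
\end{proof}

\section{An iteration with insertions}\label{sec:iter}

Our iterations have no underlying order. Instead, each generic real comes with a
list of sets of coordinates over which it is generic, its memories. The union of
two memories need not be a memory.

\subsection{Systems}

\begin{Def} (Pre-system)
A \emph{pre-system} $A$ consists of a set $\dom(A)$ of \emph{points}, an algebra
$\bB(A)$, and for each point $x$:
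\begin{itemize}
\item a $\bB(A)$-name $\eta_x$ for an element of $2^\omega$,
\item a \emph{label} $(C_x,f_x)$, where $C_x\subseteq\dom(A)$ is countable and
$f_x\colon(2^\omega)^{C_x}\to\omega^\omega$ is Borel,
\item a family of subsets of $\dom(A)$, called the \emph{memories} of $x$.
\end{itemize}
A set $K\subseteq\dom(A)$ is \emph{closed} if $C_x\subseteq K$ for all $x\in K$.
We require that each $C_x$ is closed and that the names $\eta_x$ generate
$\bB(A)$.

For closed $K$, the \emph{restriction} $A\on K$ has the points of $K$ with their
names and labels, the subalgebra generated by these names, and those memories
that are subsets of $K$. We write $B\subseteq A$ if $B$ is a restriction of $A$.
\end{Def}

We identify pre-systems that differ only by an isomorphism of the algebras
respecting the names $\eta_x$.

A label $(C,f)$ with $C$ closed determines a $\bB(A\on C)$-name for a code:
take $f((\eta_y)_{y\in C})$ if this is a code in the extension by $\bB(A\on C)$,
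and a fixed code for Cohen forcing otherwise. Labels are only needed to handle
ideals whose parameters are not in the ground model.

\begin{Def} (Block, system)
Let $A$ be a pre-system, let $(C,f)$ be a label with $C\subseteq\dom(A)$ closed,
and let $e$ be the associated name for a code. Let $u$ be a nonempty finite set
disjoint from $\dom(A)$. For each $x\in u$ let $g_x$ be a $\bB(A)$-name for an
automorphism of $I_e$.
\begin{itemize}
\item The \emph{block} $A+u$ has the points $\dom(A)\cup u$ and the algebra
$\bB(A)*\bQ_e$. The old points keep their names, labels and memories. A point
$x\in u$ gets the name $\eta_x=g_x(\eta)$ and the label $(C,f)$, and its memories
are all closed $K$ with $C\subseteq K\subseteq\dom(A)$.
\item We write $A+x$ for $A+\{x\}$. This does not depend on $g_x$.
\item $A$ is a \emph{system} if for every memory $K$ of a point $x$ the set $K$
is closed, $C_x\subseteq K$, $x\notin K$, and
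\[A\on(K\cup\{x\})=(A\on K)+x.\]
\end{itemize}
\end{Def}

So a block adds just one generic real, and records finitely many versions of it.
For any $x\in u$ the restriction $A+x$ has the same algebra as $A+u$, and we can
assume that $g_x$ is the identity (replace each $g_y$ by $g_y\circ g_x^{-1}$).
Blocks with several points are only needed for the invariance in
Theorem~\ref{thm:main}.

If $A\subseteq A'$ and $u\cap\dom(A')=\emptyset$, then by~\ref{facts:abs} the
same names $g_x$ define a block $A'+u$, and $A+u\subseteq A'+u$. Restrictions of
systems and blocks over systems are systems. So are the results of the following
two operations.

\begin{Def} (Amalgam, limit)
\begin{itemize}
\item Let $A$ and $D$ be systems. Assume that $K=\dom(A)\cap\dom(D)$ is closed in
both and that $A\on K=D\on K$. Then $A\sqcup D$ has the points of $A$ and $D$, and
its algebra is the free amalgam of $\bB(A)$ and $\bB(D)$ over $\bB(A\on K)$. A
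set is a memory of $x$ if it is one in $A$ or in $D$.
\item The \emph{limit} of a $\subseteq$-increasing chain of systems has all
points and memories that occur in the chain. Its algebra is the completion of the
union of the algebras. A chain is \emph{continuous} if it takes limits at all
limit stages.
\end{itemize}
\end{Def}

Both $A$ and $D$ are restrictions of $A\sqcup D$, and each member of a chain is a
restriction of the limit. Forcing with $A\sqcup D$ means forcing with $\bB(A)$ and
then with the quotient of $\bB(D)$ by the generic filter on $\bB(A\on K)$. This
quotient does not depend on the rest of $A$, which gives the following rules.

\begin{Facts}\label{facts:amalg}
Assume that $A\sqcup D$ is defined.
\begin{enumerate}
\item If $B\subseteq A$ and $\dom(A)\cap\dom(D)\subseteq\dom(B)$, then
$B\sqcup D\subseteq A\sqcup D=A\sqcup(B\sqcup D)$.
\item If $A\sqcup D'$ is defined and $\dom(D)\cap\dom(D')\subseteq\dom(A)$, then
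$(A\sqcup D)\sqcup D'=(A\sqcup D')\sqcup D$.
\item If $A$ is the limit of $(A_\xi)_{\xi<\delta}$ and
$\dom(A)\cap\dom(D)\subseteq\dom(A_0)$, then $A\sqcup D$ is the limit of
$(A_\xi\sqcup D)_{\xi<\delta}$.
\end{enumerate}
\end{Facts}

\subsection{Constructions and their weights}
Let $\oplus$ be the natural (Hessenberg) sum of ordinals. It is associative,
commutative and strictly increasing in each argument. The next definition is by
recursion on the weight.

\begin{Def}\label{def:constr}
A \emph{construction} of $B$ over $A$ is a continuous chain of systems
$(A_\xi)_{\xi\le\delta}$ with $A_0=A$ and $A_\delta=B$, together with blocks
$D_\xi$ such that $A_{\xi+1}=A_\xi\sqcup D_\xi$. Each $D_\xi=T+u$ is of one of the
following kinds.
\begin{itemize}
\item A \emph{top step}: $T\subseteq A_\xi$ and $u\cap\dom(A_\xi)=\emptyset$.
Its weight is $1$.
\item An \emph{insertion} at $(x,K)$: here $K$ is a memory of $x$ in $A_\xi$,
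\[u\cap\dom(A_\xi)=\{x\},\qquad \dom(T)\cap\dom(A_\xi)=K,\]
and $T$ comes with a construction over $A_\xi\on K$. If that construction has
weight $w$, then the insertion has weight $w+1$.
\end{itemize}
Set $w_0=0$, let $w_{\xi+1}$ be the natural sum of $w_\xi$ and the weight of step
$\xi$, and take suprema at limits. The \emph{weight} of the construction is
$w_\delta$.
\end{Def}

An insertion amalgamates $A_\xi$ and $T+u$ over $(A_\xi\on K)+x$. Afterwards the
old real $\eta_x$ is generic over all of $T$.

\begin{Facts}\label{facts:constr}
\begin{enumerate}
\item A construction of weight $w$ followed by one of weight $w'$ is a
construction of weight at most $w\oplus w'$.
\item Suppose that $B$ is constructed over $A\on K$ and that
$\dom(A)\cap\dom(B)=K$. Then the same blocks form a construction of $A\sqcup B$
over $A$, of the same weight.
\end{enumerate}
\end{Facts}

Both follow by induction on the length of the construction; for (2)
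use~\ref{facts:amalg}.

\subsection{The chain condition}
We call systems ccc, or independent, if their algebras are.

\begin{Thm}\label{thm:ccc}
Every system that can be constructed over the empty system is ccc.
\end{Thm}

\begin{proof}
Otherwise consider the constructions of non-ccc systems over the empty system
that have the least possible weight. Among them choose one of length $\delta+n$,
where $\delta$ is zero or a limit, with $n<\omega$ as small as possible. Call its
stages $A_\xi$ and its last $n$ blocks $D_1,\dots,D_n$. So
$A_{\delta+j}=A_{\delta+j-1}\sqcup D_j$.

Say that $D_j$ is \emph{old} if it is an insertion at some $(x,K)$ such that $K$
is a memory of $x$ already in $A_\delta$. By~\ref{facts:amalg}(2) an old block
can be exchanged with its predecessor among $D_1,\dots,D_n$. This changes neither
the final system nor the weight. So we can assume that the old blocks come first.
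There are three cases.

\medskip\noindent\emph{Case A: all of $D_1,\dots,D_n$ are old} (this includes
$n=0$).
Then $\delta>0$, since otherwise the system would be empty. The finitely many
memories used by these insertions are present at some stage $\xi_0<\delta$. For
$\xi_0\le\xi\le\delta$ set $B_\xi=A_\xi\sqcup D_1\sqcup\dots\sqcup D_n$. If
$\xi<\delta$, then $B_\xi$ has a construction of smaller weight, so it is ccc. The
chain $(B_\xi)$ is continuous by~\ref{facts:amalg}(3). By the theorem of Solovay
and Tennenbaum on finite support iterations, $B_\delta=A_{\delta+n}$ is ccc, a
contradiction.

\medskip
In the remaining cases $n>0$. Set $X=A_{\delta+n-1}$. This system is ccc by
minimality, and we show that $X\sqcup D_n$ is ccc.

\medskip\noindent\emph{Case B: $D_n=T+u$ is a top step.}
Then $X\sqcup D_n$ is $\bB(X)$ followed by some $\bQ_e$, computed in the extension
by $\bB(T)$. An antichain of this forcing in the extension by $\bB(X)$ is, by
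\ref{facts:abs}(2), an antichain of the $\bQ_e$ computed there. So it is
countable by~\ref{facts:abs}(1).

\medskip\noindent\emph{Case C: $D_n=T_n+u_n$ is an insertion at $(x,K)$ which is
not old.}
Let $i$ be least such that $K$ is a memory of $x$ in $A_{\delta+i}$. Then
$1\le i<n$, and $K$ is a memory of $x$ in $D_i$. Write $D_i=T+u$ and
$W=A_{\delta+i-1}$. We merge $D_i$ and $D_n$ into a single block $D'$. There are
two possibilities.
\begin{enumerate}
\item[(C1)] $x\in u$. Then $K\subseteq\dom(T)$. All points of $u\cup u_n$ have the
label of $x$, and we can assume that $g_x$ is the identity in both blocks. Set
\[T'=T\sqcup T_n,\qquad D'=T'+(u\cup u_n).\]
\item[(C2)] $x\in\dom(T)$. Then $K$ is a memory of $x$ in $T$. By the choice of
$i$ we have $T\not\subseteq W$, so $D_i$ is an insertion. Set
\[T'=T\sqcup D_n,\qquad D'=T'+u.\]
\end{enumerate}
In both cases $D_i$ and $D_n$ are restrictions of $D'$, and
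$\dom(X)\cap\dom(D')=\dom(D_i)$. Set $X'=X\sqcup D'$.

\medskip\noindent\textbf{Claim 1:} $X'$ is ccc.

We first construct $W\sqcup D'$ over $W$.

Suppose that $D_i$ is an insertion. Continue the given construction of $T$ to one
of $T'$: in (C1) append the blocks of the construction of $T_n$,
using~\ref{facts:constr}(2), and in (C2) append the single insertion $D_n$. This
makes $D'$ an insertion into $W$, at the same place as $D_i$.

Suppose that $D_i$ is a top step. Then we are in (C1), and $T\subseteq W$. Attach
the blocks of the construction of $T_n$ to $W$. This gives
$W\sqcup T_n=W\sqcup T'$, which has $T'$ as a restriction. Now attach $D'$ as a
top step. By~\ref{facts:amalg}(1) the result is $W\sqcup D'$.

By~\ref{facts:amalg}(1) we also have $W\sqcup D'=A_{\delta+i}\sqcup D'$. Continue
with $D_{i+1},\dots,D_{n-1}$. These are still legitimate steps:
by~\ref{facts:amalg}(2) the system reached before attaching $D_j$ is
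$A_{\delta+j-1}\sqcup D'$, which restricts to $A_{\delta+j-1}$ and has no
additional points in common with $D_j$. We end with $X'$.

Preceded by the original construction of $W$, this is a construction of $X'$ over
the empty system. Let $v$ be the weight of the step $D_i$, and let $w+1$ be the
weight of the step $D_n$. In (C1), these two steps have been replaced by steps of
total weight at most $v\oplus w$. So the weight has decreased,
by~\ref{facts:constr}(1). In (C2), they have been replaced by one step of weight
$v\oplus(w+1)$. So the weight is unchanged and the length is $\delta+(n-1)$.
Either way, minimality proves the claim.

\medskip\noindent\textbf{Claim 2:} Inside $X'$, the systems $X$ and $D_n$ are
independent over $(X\on K)+x$.

The systems $X$ and $D'$ are independent over $D_i$. So
by Lemma~\ref{lem:indep}(2) it is enough to show that $D_i$ and $D_n$ are
independent over $(X\on K)+x$. In (C1) this is Lemma~\ref{lem:sep}; note that $T$
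and $T_n$ are ccc by Claim~1. In (C2), the systems $D_i=T+u$ and $T'$ are
independent over $T$ by Lemma~\ref{lem:indep}(3). Moreover $T$ and $D_n$ are
independent over $(X\on K)+x$, since $T'$ is their free amalgam. Apply
Lemma~\ref{lem:indep}(2) once more.

\medskip
By the two claims and Lemma~\ref{lem:indep}(1), the free amalgam $X\sqcup D_n$ is
ccc. This is the final contradiction.
\end{proof}

\begin{uRem}
By repeated insertions we can get Hechler reals $\eta_{x_0},\eta_{x_1},\dots$ each
of which is generic over the next one. This does not contradict Hjorth's
observation, as the set $\{x_k:k>n\}$ need not be a memory of $x_n$.
\end{uRem}

\section{Total extensions}\label{sec:total}

We now formulate the application. The following definition is made in ZF+DC.

\begin{Def}\label{def:total}
Let $I$ be a Suslin ccc ideal. An ideal $J$ of subsets of $2^\omega$ is a
\emph{total extension} of $I$ if the following holds:
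\begin{enumerate}
\item A Borel set is in $J$ iff it is in $I$.
\item For every $X\subseteq2^\omega$ there is a Borel set $Y$ with
$X\mathbin{\triangle}Y\in J$.
\item The union of any sequence of elements of $J$, of any ordinal length, is in
$J$.
\item If $X\in J$ and $g$ is an automorphism of $I$, then $g[X]\in J$.
\end{enumerate}
\end{Def}

\begin{Thm}\label{thm:main}
Let $\kappa$ be an uncountable cardinal. There are a forcing extension $V[G]$
preserving all cardinals $\le\kappa^+$ and an inner model $N$ of $V[G]$ such that:
\begin{enumerate}
\item $N$ satisfies $\mathrm{ZF}+\mathrm{DC}_\kappa$ and is closed under
$\kappa$-sequences of $V[G]$.
\item $N$ contains every set of reals that is definable in $V[G]$ from reals and
ordinals.
\item In $N$, every Suslin ccc ideal has a total extension.
\end{enumerate}
\end{Thm}

The proof is given in the next section. Recall that a Maharam submeasure on a
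$\sigma$-algebra of sets is a monotone subadditive function $\nu$ into
$[0,\infty)$ such that $\nu(X_n)\to0$ whenever the sets $X_n$ decrease to
$\emptyset$.

\begin{Cor}
If ZF is consistent, then so is $\mathrm{ZF}+\mathrm{DC}_{\omega_1}$ together with
both of the following statements.
\begin{enumerate}
\item For every code $e$ there is a $\sigma$-ideal $J$ such that
$\mathcal P(2^\omega)/J\cong\bQ_e$.
\item Every Maharam submeasure $\nu$ on the Borel subsets of $2^\omega$ extends
to a Maharam submeasure on all subsets, which is invariant under every Borel
bijection preserving $\nu$. If $\nu$ is a measure, then so is the extension.
\end{enumerate}
\end{Cor}

\begin{proof}
(1) is immediate from Theorem~\ref{thm:main}. For (2), the $\nu$-null sets form a
Suslin ccc ideal: the forcing consists of the compact sets of positive
submeasure, and $\nu$ is upper semicontinuous on the space of compact sets. Let
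$J$ be a total extension, and set $\nu(X)=\nu(Y)$ whenever $Y$ is Borel and
$X\mathbin{\triangle}Y\in J$.
\end{proof}

\begin{uNotes}
\begin{itemize}
\item Statement (1) contradicts the axiom of choice. Gitik and Shelah~\cite{GS}
showed in ZFC that neither the Cohen algebra nor the random algebra is the
quotient of a power set by a $\sigma$-ideal.
\item If we start with $V=L$, then $\omega_1=\omega_1^L$ holds in $N$.
\end{itemize}
\end{uNotes}

\section{A generic system with many symmetries}\label{sec:generic}

In this section we prove Theorem~\ref{thm:main}. We use a preparatory forcing to
choose the iteration, a device of Shelah that also appears, e.g.,
in~\cite{GKSW}.

\subsection{The forcing}
If $A$ is ccc, then every element of $\bB(A)$ is the value of a Borel statement
about countably many $\eta_x$. So we can take $\bB(A)$ to be a quotient of the
product $\sigma$-algebra of $(2^\omega)^{\dom(A)}$. With this convention and
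Theorem~\ref{thm:ccc}, the following classes are sets, and the permutations of
$\kappa^+$ act on them by renaming points (also inside labels and memories).

\begin{Def}
\begin{itemize}
\item $\bS$ consists of the systems $A$ that can be constructed over the empty
system and satisfy $\dom(A)\subseteq\kappa^+$ and $|\dom(A)|\le\kappa$. We set
$B\le A$ if $B$ can be constructed over $A$.
\item $\bP$ consists of the pairs $(A,a)$ with $A\in\bS$ and $0\ne a\in\bB(A)$. We
set $(B,b)\le(A,a)$ if $B\le A$ and $b\le a$.
\end{itemize}
\end{Def}

\begin{Lem}\label{lem:S}
\begin{enumerate}
\item The intersection of $\kappa$ many dense open subsets of $\bS$ is dense.
Every subset of $\kappa^+$ of size $\le\kappa$ is contained in $\dom(A)$ for
densely many $A$.
\item If $A,B\le S$ and $\dom(A)\cap\dom(B)=\dom(S)$, then $A\sqcup B\le A,B$.
\item Let $A\le S$, and let $A+u$ be a block with $u\subseteq\kappa^+$ whose label
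$(C,f)$ satisfies $C\subseteq\dom(S)$. Then $A+u\le A$, and $A+u\le S+x$ for every
$x\in u$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Meet the dense sets one at a time, take limits at limit stages, and
concatenate the constructions. New points can be added by top steps.

(2) is~\ref{facts:constr}(2).

(3) We get $A+u$ from $A$ by a top step, and from $S+x$ by an insertion at
$(x,\dom(S))$.
\end{proof}

Let $G$ be $\bP$-generic over $V$, and let $H$ be the induced generic filter on
$\bS$. Then $V[G]$ is an extension of $V[H]$ by the directed union
$\bigcup_{A\in H}\bB(A)$. For $A\in H$ let $G_A$ be the induced generic filter on
$\bB(A)$. For every $x\in\kappa^+$ we get a real $\eta_x$.

By Lemma~\ref{lem:S}(1), $\bS$ adds no $\kappa$-sequences, and any $\kappa$ many
elements of $H$ have a lower bound in $H$. So in $V[H]$ every subset of the union
of size $\le\kappa$ belongs to $V$ and is contained in a single $\bB(A)$. Together
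with Theorem~\ref{thm:ccc} this shows that the union is ccc, and we get:

\begin{Lem}\label{lem:small}
$\bP$ preserves the cardinals $\le\kappa^+$. Every $\kappa$-sequence of elements
of $V$ that lies in $V[G]$ lies in $V[G_A]$ for some $A\in H$.
\end{Lem}

\subsection{The symmetric model}
A set $K\subseteq\kappa^+$ \emph{supports} a $\bP$-name if the name is fixed by
all permutations of $\kappa^+$ that fix $K$ pointwise. A name is symmetric if it
has a support of size $\le\kappa$. Let $N$ consist of the values of the
hereditarily symmetric names. Then $N$ is a model of ZF, see~\cite[Chapter~15]{Je}.

\begin{Lem}\label{lem:N}
$N$ satisfies (1) and (2) of Theorem~\ref{thm:main}.
\end{Lem}

\begin{proof}
For $A\in H$ the canonical name of $G_A$ is supported by $\dom(A)$. So
$V[G_A]\subseteq N$.

Given a $\kappa$-sequence of elements of $N$, choose a sequence of hereditarily
symmetric names for them. The sequence of names lies in some $V[G_A]$. Since
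$\bB(A)$ is ccc, these names occur in a sequence $(\tau_\beta)_{\beta<\kappa}\in V$
of hereditarily symmetric names. The $\tau_\beta$ have a common support of size
$\le\kappa$, so the sequence of their values is in $N$. The given sequence is
obtained from it by composing with a function in $V[G_A]$. So $N$ is closed under
$\kappa$-sequences, and it inherits $\mathrm{DC}_\kappa$ from $V[G]$.

In particular all reals are in $N$. The canonical name of a definable set of
reals is supported by any common support of names for the parameters.
\end{proof}

So $N$ and $V[G]$ have the same codes, the same null Borel sets and the same
automorphisms of Suslin ccc ideals.

\begin{Lem}\label{lem:decide}
Let $S\in\bS$, and let $\varphi$ be a sentence of the forcing language of $\bP$
whose names are supported by $\dom(S)$. Then there is a $c\in\bB(S)$ such that
$(S,1)$ forces that $\varphi$ holds iff $c\in G_S$.
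\end{Lem}

\begin{proof}
Assume that $(A,a)\le(S,1)$ forces $\varphi$, and let $\bar a$ be the least element
of $\bB(S)$ above $a$. We claim that $(S,\bar a)$ forces $\varphi$. Otherwise some
$(B,b)\le(S,\bar a)$ forces $\neg\varphi$. After applying a permutation that fixes
$\dom(S)$ pointwise, we can assume $\dom(A)\cap\dom(B)=\dom(S)$. Since
$0\ne b\le\bar a$, no element of $\bB(S)$ separates $a$ and $b$. So
$(A\sqcup B,a\wedge b)$ is a condition below $(A,a)$ and $(B,b)$, a contradiction.

Now let $c$ be the supremum of all $s\in\bB(S)$ such that $(S,s)$ forces
$\varphi$.
\end{proof}

\subsection{The ideal}
Fix a code $e\in V[G]$. By Lemma~\ref{lem:small} and the ccc there are an $A\in H$,
a countable closed $C\subseteq\dom(A)$ and a Borel function $f$ in $V$ such that
$e=f((\eta_y)_{y\in C})$. The real $e$ is a code in $V[(\eta_y)_{y\in C}]$ as well,
by Shoenfield absoluteness and because this model has the same $\omega_1$. So the
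label $(C,f)$ yields $e$.

For the rest of the section $S$ ranges over the elements of $H$ with
$C\subseteq\dom(S)$, and the new points of all blocks have the label $(C,f)$.

\begin{Def}
$E_S=\{\eta_x:\ x\in\kappa^+\setminus\dom(S),\ S+x\in H\}$, and
\[J=\{X\in N:\ X\subseteq2^\omega\text{ and }X\cap E_S=\emptyset
\text{ for some }S\}.\]
\end{Def}

If $A\le S$ are in $H$, then $E_A\subseteq E_S$, because $A+x\le S+x$ by
Lemma~\ref{lem:S}(3). This is the purpose of the insertions. Since $H$ is
directed, $J$ is an ideal on the sets of reals of $N$. A permutation $\pi$ fixing
$C$ pointwise fixes the label, so it sends the canonical name of $E_S$ to that of
$E_{\pi(S)}$. Hence $C$ supports the canonical name of $J$, and $J\in N$.

\begin{Lem}\label{lem:E}
\begin{enumerate}
\item A null Borel set coded in $V[G_S]$ is disjoint from $E_S$.
\item In $V[G]$, let $Y$ be a positive Borel set and $g$ an automorphism of
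$I_e$. Then there is a $y\in Y\cap E_S$ with $g(y)\in E_S$.
\item If $X\subseteq2^\omega$ has a name supported by $\dom(S)$, then there is a
Borel set $Y$ coded in $V[G_S]$ such that $X\cap E_S=Y\cap E_S$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The elements of $E_S$ are $\bQ_e$-generic over $V[G_S]$.

(2) Choose $A\le S$ in $H$ such that $Y$ and $g$ have $\bB(A)$-names $\dot Y$ and
$\dot g$. By~\ref{facts:abs}, $Y$ is positive and $g$ is an automorphism in
$V[G_A]$. So we can assume that $\bB(A)$ forces this for $\dot Y$ and $\dot g$.
Given $(B,b)\le(A,1)$, take two new points $x,x'$ and form the block
$B'=B+\{x,x'\}$, with $g_x$ the identity and $g_{x'}=\dot g$. Let $b'$ be the meet
of $b$ and the value of $\eta_x\in\dot Y$. Then $(B',b')$ is a condition below
$(B,b)$, and $B'\le S+x$ and $B'\le S+x'$ by Lemma~\ref{lem:S}(3). By density $G$
contains such a condition, and $y=\eta_x$ works.

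(3) Let $\dot X$ be the name, and pick any $x\in\kappa^+\setminus\dom(S)$. Apply
Lemma~\ref{lem:decide} to $S+x$ and the sentence $\eta_x\in\dot X$. Since
$\bB(S+x)=\bB(S)*\bQ_e$, we get a $\bB(S)$-name $\dot Y$ for a Borel set such that
\[(S+x,1)\Vdash\ \eta_x\in\dot X\leftrightarrow\eta_x\in\dot Y[G_S].\]
For any other $x'\notin\dom(S)$, the transposition of $x$ and $x'$ fixes $S$,
$\dot X$ and the name of $\dot Y[G_S]$. So the same statement holds for $x'$, and
$Y=\dot Y[G_S]$ is as required.
\end{proof}

\begin{Lem}\label{lem:J}
In $N$, the ideal $J$ is a total extension of $I_e$.
\end{Lem}

\begin{proof}
We check the four clauses of Definition~\ref{def:total}.

(1) Every Borel set is coded in some $V[G_S]$. So null Borel sets are in $J$ by
Lemma~\ref{lem:E}(1), and positive ones are not by Lemma~\ref{lem:E}(2).

(2) Every $X\in N$ has a name supported by $\dom(S)$ for some $S$. Apply
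Lemma~\ref{lem:E}(3).

(3) Let $(X_\alpha)_{\alpha<\gamma}\in N$ be a sequence of elements of $J$, and
choose $S$ such that $\dom(S)$ supports a name for the sequence. Then it supports
a name for each $X_\alpha$. So $X_\alpha$ agrees on $E_S$ with a Borel set
$Y_\alpha$ coded in $V[G_S]$. Then $Y_\alpha\in J$, so $Y_\alpha$ is null and
therefore disjoint from $E_S$. Hence $\bigcup_{\alpha<\gamma}X_\alpha$ is disjoint
from $E_S$.

(4) As the automorphisms form a group, it is enough to show that $X\in J$ implies
$g^{-1}[X]\in J$. Choose $S$ such that $X\cap E_S=\emptyset$ and such that
$g^{-1}[X]$ agrees on $E_S$ with a Borel set $Y$. If $Y$ were positive,
Lemma~\ref{lem:E}(2) would give a $y$ with $g(y)\in X\cap E_S$. So $Y$ is null, and
$g^{-1}[X]\in J$.
\end{proof}

Lemmas~\ref{lem:small}, \ref{lem:N} and~\ref{lem:J} prove Theorem~\ref{thm:main}.

\section{Weak measurability}\label{sec:weak}

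A total extension of $I$ contains the $\aleph_1$-closure of $I$, the ideal studied
in~\cite{KS,HS,Sh26}. We show that Theorem~\ref{thm:main} fails for this smaller
ideal. In this section we work in ZF+DC.

\begin{Def}
Let $I$ be a Suslin ccc ideal.
\begin{itemize}
\item A set is \emph{weakly null} if it is covered by the null sets given by some
$\omega_1$-sequence of Borel codes.\footnote{Under $\mathrm{DC}_{\omega_1}$ this
just says that the set is a union of $\aleph_1$ null sets.}
\item A set is \emph{weakly measurable} if it differs from a Borel set by a weakly
null set.
\item $\mathrm{WM}(I)$ is the statement that all sets of reals are weakly
measurable and that $2^\omega$ is not weakly null.
\end{itemize}
\end{Def}

For $s,z\in2^\omega$ and $\pi\colon2^{<\omega}\to2$, say that $(s,\pi)$
\emph{predicts} $z$ if $\pi(z\on k)=z(k)$ for all but finitely many $k$ with
$s(k)=1$. We use the binary version $R$ of the prediction forcing of Brendle and
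Shelah~\cite{BS}. A condition is a triple $(s,\pi,F)$, where for some $n$ we have
$s\in2^n$ and $\pi\colon2^{<n}\to2$, and $F\subseteq2^\omega$ is finite. A
condition $(s',\pi',F')$ is stronger if it extends all three components and
$\pi'(z\on k)=z(k)$ whenever $z\in F$, $k\ge n$ and $s'(k)=1$.

The forcing $R$ is Borel and $\sigma$-centered. Its generic pair $(s,\pi)$
predicts every real of the ground model. Moreover $s$ is a Cohen real: once $s$
has been extended by zeros past all splittings of $F$, it can be continued
arbitrarily.

Let $\bC$ be Cohen forcing. The set $X$ in the next proof is a variant of
Raisonnier's filter~\cite{Ra}.

\begin{Thm}\label{thm:sour}
Let $Q$ be a Suslin ccc forcing with a name $\dot\eta$ for a real. Let $I$ be the
ideal of $Q\times R\times\bC$, with the name that combines $\dot\eta$, the generic
pair of $R$ and the Cohen real. If $\mathrm{WM}(I)$ holds, then there is no
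$\omega_1$-sequence of distinct reals. In particular, $\omega_1$ is inaccessible
in $L$ and $\mathrm{DC}_{\omega_1}$ fails.
\end{Thm}

\begin{proof}
Suppose that the reals $z_\alpha$ ($\alpha<\omega_1$) are distinct. Set
\[X=\{c\in2^\omega:\ \text{there is a }\pi\text{ such that }(c,\pi)
\text{ predicts every }z_\alpha\}.\]
The set $X$ is closed under finite changes. It cannot contain both $c$ and $1-c$:
otherwise a single function would predict every $z_\alpha$ at all but finitely
many places, and only countably many reals can be predicted in this way.

Write the elements of the underlying space of $I$ as pairs $(w,c)$, where $w$
belongs to $Q\times R$ and $c$ to $\bC$. By $\mathrm{WM}(I)$ there are a Borel set
$Y$ and a coded sequence of null Borel sets $Z_\alpha$ ($\alpha<\omega_1$) such
that, outside of $\bigcup_\alpha Z_\alpha$, we have $(w,c)\in Y$ iff $c\in X$. The
set of all $(w,c)$ such that the section of $Z_\alpha$ at $w$ is nonmeager is null.
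It is Borel, with a code computable from the code of $Z_\alpha$. Since the whole
space is not weakly null, there is a $w$ at which all these sections are meager.

The section of $Y$ at $w$ has the Baire property. So there are an open set $U$ and
a union $M$ of a coded $\omega_1$-sequence of meager Borel sets such that
$X\mathbin{\triangle}U\subseteq M$. We enlarge $M$ so that it contains the boundary
of $U$ and is closed under finite changes and under $c\mapsto1-c$.

For each meager Borel set it is a null event that the $R$-coordinate $(s,\pi)$
has $s$ in this set. For each $\alpha$ it is a null event that $(s,\pi)$ fails to
predict $z_\alpha$. Again the space is not weakly null, so there is an
$s\in X\setminus M$. All finite changes of $s$ are in $X\setminus M\subseteq U$,
so $U$ is dense. The real $1-s$ is not in $M$, hence not in the boundary of $U$.
So $1-s\in U\setminus M\subseteq X$, a contradiction.

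Finally, $\mathrm{DC}_{\omega_1}$ gives an $\omega_1$-sequence of distinct reals.
So does the assumption that the regular cardinal $\omega_1$ is not inaccessible in
$L$, since then $\omega_1=\omega_1^{L[a]}$ for some real $a$.
\end{proof}

In Solovay's model all sets are $I$-measurable and every $\omega_1$-sequence of
Borel codes has countable range, so $\mathrm{WM}(I)$ holds there. Taking $Q$ to be
trivial, we get:

\begin{Cor}
Let $I$ be the ideal of the Borel $\sigma$-centered forcing $R\times\bC$. Over
$\mathrm{ZF}+\mathrm{DC}$, the statement $\mathrm{WM}(I)$ is equiconsistent with
an inaccessible cardinal, while the existence of a total extension of $I$ is
equiconsistent with ZF.
\end{Cor}

\end{document}
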